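\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aeff}{a^{\rm eff}}
\newcommand{\dv}{\mathrm{div}}

\title{Diffusion approximation for random parabolic operators. A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the diffusion approximation theorem of Kleptsyna, Piatnitski and Popier for parabolic equations with space-periodic, time-stationary coefficients, under the original hypotheses. The effective coefficients are allowed to depend on time. An energy estimate on the torus then gives, for every realization, an explicit formula for the normalized homogenization error, with a quantitative remainder. The limit law is read off from this formula.
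\end{abstract}

\section{Introduction}

This note concerns the first order fluctuations in the homogenization of the Cauchy problem
\begin{equation}\label{ori}
\partial_t u^\eps=\dv\Big(a\Big(\frac x\eps,\frac t{\eps^2}\Big)\nabla u^\eps\Big)
\quad\hbox{in }\R^n\times(0,T),\qquad u^\eps(x,0)=g(x).
\end{equation}
The elliptic matrix $a(z,s)$ is periodic in $z$, and is a stationary ergodic process in $s$. By \cite{ZKO,KP02}, $u^\eps$ tends almost surely to the solution of a problem with constant deterministic coefficients,
\begin{equation}\label{hom}
\partial_t u^0=\dv(\aeff\nabla u^0),\qquad u^0(x,0)=g(x).
\end{equation}
Let $\chi$ be the stationary corrector, and put
\begin{equation}\label{defU}
U^\eps(x,t)=\frac{u^\eps(x,t)-u^0(x,t)}{\eps}-\chi\Big(\frac x\eps,\frac t{\eps^2}\Big)\cdot\nabla u^0(x,t).
\end{equation}
Kleptsyna, Piatnitski and Popier \cite[Theorem 3]{KPP15} showed that, for mixing $a$ and smooth $g$, the function $U^\eps$ converges in law in $L^2(\R^n\times(0,T))$ to the solution of
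\begin{equation}\label{spde}
\begin{array}{c}
dU^0=\big(\dv(\aeff\nabla U^0)+\mu\cdot\nabla^3u^0\big)\,dt+\nabla^2u^0\cdot\Lambda^{1/2}\,dW_t,\\[2mm]
U^0(x,0)=0.
\end{array}
\end{equation}
Here $W$ is a standard Wiener process in $\R^{n^2}$, and $\mu$, $\Lambda$ are the constant tensors of Section \ref{s_hom}. Our aim is a simpler proof of this result, which is Theorem \ref{t_main} in Section \ref{s_main}.

The proof in \cite{KPP15} expands $u^\eps$ around $u^0$. The random discrepancy becomes a source term, and one is left with an initial layer and several auxiliary Cauchy problems with oscillating coefficients. Their treatment uses Green functions, the estimates of Harnack, Nash and Aronson, compactness, a time-reversed corrector and the homogenization theorem itself.

We use none of these tools. We follow one plane wave at a time, and put the discrepancy in the exponent of its amplitude. The residual then has zero mean on the torus at every instant, so that the energy inequality controls it. The correctors start from zero, so the initial condition holds exactly. Linearizing the exponential gives
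$$
U^\eps\approx M^\eps(t)\cdot\nabla^2u^0+N^\eps(t)\cdot\nabla^3u^0,
$$
where $M^\eps$ and $N^\eps$ are rescaled time integrals of two finite-dimensional stationary processes; see Lemma \ref{l_path}. The invariance principle applies to $M^\eps$ and the ergodic theorem to $N^\eps$.

The ingredients have a history. Bloch waves are a classical tool in periodic homogenization \cite{BLP,Zh,CV,Su}, and approximate Bloch waves built from finitely many correctors are used in \cite{BG}. Expansions with time-dependent effective coefficients come from the theory of Taylor dispersion \cite{GS,MR}; they are applied to random shear flows in \cite{DM}. The mixing argument of Lemma \ref{l_clt}, in which the remote past of the corrector is discarded, is that of \cite{KP02,KPP15}, in the form given in \cite{KPP26}. What we add is the estimate of Section \ref{s_asy}, which replaces the analysis of all the auxiliary problems.

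The theorem has been extended to non-diffusive scalings \cite{KPP16,KPP20} and to convolution type operators \cite{KPP26}. These papers also expand around $u^0$ and split the remainder into auxiliary problems. For media that are random in both space and time, see \cite{ABM,GX}.

\section{The setup}\label{s_setup}

Let $\mathcal T_s$, $s\in\R$, be an ergodic measure preserving flow on a standard probability space $(\Omega,\F,{\bf P})$. Let $a(z,s)=\tilde a(z,\mathcal T_s\omega)$, with $\tilde a$ a measurable matrix function on $\T^n\times\Omega$ and $\T^n=\R^n/\mathbb Z^n$. We write $\F_{\le r}$ and $\F_{\ge r}$ for the completed $\sigma$-algebras generated by $a(z,s)$ with $s\le r$ and with $s\ge r$. The number $\rho(r)$ is the supremum of the correlations between square integrable variables measurable with respect to $\F_{\le0}$ and to $\F_{\ge r}$. The hypotheses are those of \cite{KPP15}.
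\begin{itemize}
\item[{\bf H1}] $\tilde a$ is symmetric, and $\lambda{\bf I}\le\tilde a\le\lambda^{-1}{\bf I}$ for some $\lambda>0$.
\item[{\bf H2}] $g\in C^4(\R^n)$, and its derivatives of order $0,\dots,4$ decay faster than any power of $|x|$.
\item[{\bf H3}] $\int_0^\infty\rho(r)\,dr<\infty$.
\end{itemize}

Parabolic equations are solved in the usual energy class. Repeated indices are summed, and a dot between two tensors means full contraction. Constants $C$ and $O(\cdot)$ are deterministic and depend only on $n,\lambda,T$; constants $C_g$ may also depend on $g$.

On the torus, $\langle f\rangle$ is the mean of $f$, $\Pi f=f-\langle f\rangle$, and $\|f\|$ is the $L^2$ norm. For $\phi\in H^{-1}(\T^n)$ with zero mean, $\|\phi\|_{-1}$ is the least constant such that $|(\phi,\varphi)|\le\|\phi\|_{-1}\|\nabla\varphi\|$ for all $\varphi\in H^1(\T^n)$. By the Poincar\'e inequality $2\pi\|\Pi\varphi\|\le\|\nabla\varphi\|$,
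\begin{equation}\label{dual}
\|\Pi f\|_{-1}\le\|f\|,\qquad \|\dv F\|_{-1}\le\|F\|.
\end{equation}

\section{Cell problems and effective coefficients}\label{s_hom}

The correctors $\chi=\{\chi^l\}$ and $\eta=\{\eta^{jl}\}$ are the stationary zero mean solutions on $\T^n\times\R$ of
\begin{align}
\partial_s\chi^l-\dv(a\nabla\chi^l)&=\partial_ma^{ml},\label{cell1}\\
\partial_s\eta^{jl}-\dv(a\nabla\eta^{jl})&=\Pi\big[a^{jl}+a^{jm}\partial_m\chi^l+\partial_m(a^{mj}\chi^l)\big].\label{cell2}
\end{align}
They are constructed in Lemma \ref{l_cor}. Their mean fluxes are
\begin{equation}\label{AB}
A^{jl}(s)=\langle a^{jl}+a^{jm}\partial_m\chi^l\rangle,\qquad
B^{jlq}(s)=\langle a^{jl}\chi^q+a^{jm}\partial_m\eta^{lq}\rangle.
\end{equation}
These functions are defined for almost every $s$. We take the versions given by the upper limit of the averages over $(s-1/j,s)$ as $j\to\infty$, which are stationary and $\F_{\le s}$-measurable. Set
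$$
\aeff=\E A(0),\qquad \mu=\E B(0),\qquad \Psi(s)=A(s)-\aeff,
$$
$$
\Lambda=\int_0^\infty\E\big(\Psi(0)\otimes\Psi(s)+\Psi(s)\otimes\Psi(0)\big)\,ds.
$$

For $\zeta\in\R^n$ and $\chi_\zeta=\zeta\cdot\chi$, testing \eqref{cell1} with $\chi_\zeta$ gives
$$
\zeta\cdot A\zeta=\big\langle(\zeta+\nabla\chi_\zeta)\cdot a(\zeta+\nabla\chi_\zeta)\big\rangle+\frac12\frac d{ds}\|\chi_\zeta\|^2.
$$
Integrating over $(0,1)$ and taking expectations, we get $\zeta\cdot\aeff\zeta\ge\lambda|\zeta|^2$. So $u^0$ is the convolution of $g$ with a Gaussian kernel.

\begin{remark}
These are the coefficients of \cite{KPP15}, where $\eta$ and $\Psi$ are called $\chi_{2,2}$ and $\Psi_{2,1}$. The formula for $\mu$ given there also contains $-\aeff\otimes\chi$, which has zero mean. We have corrected two misprints, following the derivation in that paper. The term $\mu\cdot\nabla^3u^0$ in \eqref{spde} belongs outside the divergence, and in $a\nabla\chi_{2,2}$ the gradient is contracted with $a$.
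\end{remark}

\section{Technical statements}\label{s_tech}

For $r\in\R$ let $X_r=(\chi_r,\eta_r)$ solve the system \eqref{cell1}--\eqref{cell2} for $s\ge r$, with $X_r=0$ at $s=r$. It has zero mean. Define $A_r$ and $B_r$ by \eqref{AB}, with $X_r$ in place of $X=(\chi,\eta)$. We use the notation
$$
[\psi]_s^2=\sup_{s\le\tau\le s+1}\|\psi(\tau)\|^2+\int_s^{s+1}\|\nabla\psi(\tau)\|^2\,d\tau,\qquad \nu=\pi^2\lambda.
$$

\begin{lemma}\label{l_cor}
Under {\bf H1}, system \eqref{cell1}--\eqref{cell2} has a unique stationary zero mean solution $X$. For all $s\ge r$,
\begin{equation}\label{corest}
[X]_s+[X_r]_s\le C,\qquad [X-X_r]_s\le Ce^{-\nu(s-r)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ has zero mean and $\partial_s\psi-\dv(a\nabla\psi)=\phi$ for $s\ge r$, then
$\frac d{ds}\|\psi\|^2+\lambda\|\nabla\psi\|^2\le\lambda^{-1}\|\phi\|_{-1}^2$. The Poincar\'e and Gronwall inequalities give
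\begin{equation}\label{energy}
[\psi]_s^2\le Ce^{-4\nu(s-r)}\|\psi(r)\|^2+C\int_r^{s+1}e^{-4\nu(s-\tau)}\|\phi(\tau)\|_{-1}^2\,d\tau.
\end{equation}
By \eqref{dual}, the right-hand side of \eqref{cell1} is bounded in $\|\cdot\|_{-1}$. That of \eqref{cell2} is a bounded term plus a term linear in $\chi$, of norm at most $C\|\nabla\chi\|$. Applying \eqref{energy} first to $\chi_r$ and then to $\eta_r$, we get $[X_r]_s\le C$. Applying it in the same order to the differences, we get for $r'<r\le s$
$$
[\chi_{r'}-\chi_r]_s^2\le Ce^{-4\nu(s-r)},\qquad
[\eta_{r'}-\eta_r]_s^2\le C(1+s-r)e^{-4\nu(s-r)}.
$$
Hence $X_r$ converges, as $r\to-\infty$, to a solution $X$ satisfying \eqref{corest}. It is stationary because $X_{r+h}(s+h,\omega)=X_r(s,\mathcal T_h\omega)$. For uniqueness, apply \eqref{energy} with $\phi=0$ to the difference of two stationary solutions, first of \eqref{cell1} and then of \eqref{cell2}, and let $r\to-\infty$.
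\end{proof}

By \eqref{AB} and \eqref{corest}, the norms of $A,B,A_r,B_r$ in $L^2(s,s+1)$ are at most $C$, and
\begin{equation}\label{flux}
\|A-A_r\|_{L^2(s,s+1)}+\|B-B_r\|_{L^2(s,s+1)}\le Ce^{-\nu(s-r)},\qquad s\ge r.
\end{equation}
In particular $A(0)$ and $B(0)$ are square integrable. Put
$$
M^\eps(t)=\eps\int_0^{t/\eps^2}\Psi(s)\,ds,\qquad N^\eps(t)=\eps^2\int_0^{t/\eps^2}B(s)\,ds.
$$
Then $|N^\eps|\le C$ on $[0,T]$ for $\eps\le1$.

As in \cite{KPP15}, we use the following invariance principle \cite[Theorem VIII.3.79]{JS}. Let $Z_s=Z_0\circ\mathcal T_s$ be a real square integrable process adapted to $\F_{\le s}$, and suppose that $\|\E\{Z_s\,|\,\F_{\le0}\}\|_{L^2(\Omega)}$ is integrable over $s>0$. Then $\eps\int_0^{t/\eps^2}Z_s\,ds$ converges in law in $C[0,T]$ to a Brownian motion with variance $2t\int_0^\infty\E(Z_0Z_s)\,ds$.

\begin{lemma}\label{l_clt}
Under {\bf H1} and {\bf H3}, $M^\eps$ converges in law to $\Lambda^{1/2}W$ in $C([0,T];\R^{n^2})$.
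\end{lemma}

\begin{proof}
Let $j\ge0$ be an integer and $2j<s\le2j+2$. Since $A_j(s)$ is $\F_{\ge j}$-measurable,
\begin{equation}\label{mix}
\|\E\{\Psi(s)\,|\,\F_{\le0}\}\|_{L^2(\Omega)}\le\rho(j)\|A_j(s)\|_{L^2(\Omega)}+\|A(s)-A_j(s)\|_{L^2(\Omega)}.
\end{equation}
By \eqref{flux}, the integral of the right-hand side over this interval is at most $C(\rho(j)+e^{-\nu j})$. As $\rho$ is nonincreasing, summation over $j$ gives
\begin{equation}\label{proj}
I:=\int_0^\infty\|\E\{\Psi(s)\,|\,\F_{\le0}\}\|_{L^2(\Omega)}\,ds<\infty.
\end{equation}
Thus the integral defining $\Lambda$ converges absolutely, $M^\eps(t)$ is bounded in $L^2(\Omega)$, and the invariance principle applies to $c\cdot\Psi$ for each $c\in\R^{n^2}$.

It follows that $M^\eps$ is tight. For any limit point $M$, the process $c\cdot M$ is a Brownian motion with variance $t\,c\cdot\Lambda c$. Moreover $M$ is a martingale, since for $t<t'$ the $L^2(\Omega)$ norm of $\E\{M^\eps(t')-M^\eps(t)\,|\,\F_{\le t/\eps^2}\}$ is at most $\eps I$. By polarization its quadratic covariation is $t\Lambda$, and L\'evy's theorem identifies its law.
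\end{proof}

\section{Asymptotic expansion}\label{s_asy}

In this section the realization of $a$ is fixed, and {\bf H3} is not used.

The solution of \eqref{ori} with initial value $e^{i\xi\cdot x}$ is $e^{i\xi\cdot x}w(x/\eps,t/\eps^2)$, where, with $k=\eps\xi$, the periodic function $w$ solves
\begin{equation}\label{bloch}
\partial_sw=Lw:=(\nabla+ik)\cdot a(\nabla+ik)w,\qquad w(z,0)=1.
\end{equation}
We sort $L=L_0+L_1+L_2$ by degree in $k$:
$$
L_0\varphi=\dv(a\nabla\varphi),\quad
L_1\varphi=\dv(a\,ik\,\varphi)+ik\cdot a\nabla\varphi,\quad
L_2\varphi=(ik\cdot a\,ik)\varphi.
$$
Using the correctors started at time $0$, put
$$
p=1+p_1+p_2,\qquad p_1=ik\cdot\chi_0,\qquad p_2=(ik)^{\otimes2}\cdot\eta_0.
$$
In this notation the cell problems \eqref{cell1}--\eqref{cell2} say that
\begin{equation}\label{cellk}
(\partial_s-L_0)p_1=L_11,\qquad(\partial_s-L_0)p_2=\Pi(L_1p_1+L_21).
\end{equation}
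We approximate $w$ by $\gamma p$, with the amplitude
$$
\gamma(s)=\exp\int_0^s\theta(\tau)\,d\tau,\qquad\theta=\langle Lp\rangle.
$$
Collecting powers of $k$ and using \eqref{AB} and \eqref{corest}, we find
\begin{equation}\label{theta}
\theta=(ik)^{\otimes2}\cdot A_0+(ik)^{\otimes3}\cdot B_0+O(|k|^4).
\end{equation}

\begin{lemma}\label{l_wave}
There is $c=c(n,\lambda)>0$ with the following property. If $|k|\le1\le S$ and $|k|^3\sqrt S\le c$, then for $0\le s\le S$
$$
|\gamma(s)|\le2,\qquad\|w(s)-\gamma(s)p(s)\|\le C|k|^3\sqrt S.
$$
\end{lemma}

\begin{proof}
The function $v=w-\gamma p$ vanishes at $s=0$ and solves $\partial_sv-Lv=-\gamma R$. Here, by \eqref{cellk} and the choice of $\theta$,
$$
R=\partial_sp-Lp+\theta p=\theta\,(p_1+p_2)-\Pi(L_1p_2+L_2p_1+L_2p_2).
$$
This residual has zero mean, and each of its terms has degree at least three in $k$. By \eqref{dual} and \eqref{corest},
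$$
\|R\|_{-1}\le C|k|^3\big(1+\|\nabla\chi_0\|+\|\nabla\eta_0\|\big),\qquad\int_0^S\|R\|_{-1}^2\,ds\le C|k|^6S.
$$
Since $|2\pi m+k|\ge\pi|m|$ for all $m\in\mathbb Z^n$, Fourier series give $\|(\nabla+ik)v\|\ge\frac12\|\nabla v\|$. Testing the equation with $\bar v$, we obtain
$$
\frac12\frac d{ds}\|v\|^2\le-\frac\lambda4\|\nabla v\|^2+|\gamma|\,\|R\|_{-1}\|\nabla v\|\le\frac1\lambda|\gamma|^2\|R\|_{-1}^2.
$$
Therefore $\|v\|\le C_1|k|^3\sqrt S\,\Gamma$ on $[0,S]$, where $\Gamma=\max_{[0,S]}|\gamma|$. On the other hand $\gamma=\langle w-v\rangle$, and $\|w\|\le1$ by the energy inequality for \eqref{bloch}. So $\Gamma\le1+C_1c\,\Gamma$, and it suffices to take $c=1/(2C_1)$.
\end{proof}

\begin{lemma}\label{l_path}
Assume {\bf H1} and {\bf H2}, and set
$$
V^\eps=M^\eps(t)\cdot\nabla^2u^0+N^\eps(t)\cdot\nabla^3u^0,\qquad K_\eps=1+\max_{[0,T]}|M^\eps|.
$$
Then for $\eps\le\eps_0(n,\lambda,T)$ and every realization of $a$,
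$$
\|U^\eps-V^\eps\|_{L^2(\R^n\times(0,T))}\le C_g\,\eps^{1/3}K_\eps^2.
$$
\end{lemma}

\begin{proof}
Let $\delta=\eps^{1/3}$ and $D=\{\xi\in\R^n:|\xi|\le1/\delta\}$.

\smallskip
\emph{Step 1: one frequency.} Let $\xi\in D$ and $Q=1+|\xi|$. Take $k=\eps\xi$, $s=t/\eps^2$ and $S=T/\eps^2$. Then $|k|^3\sqrt S=\eps^2|\xi|^3\sqrt T\le\eps\sqrt T$, so Lemma \ref{l_wave} applies for small $\eps$. Write $\gamma(s)=e^y$ with $y=\int_0^s\theta$. By \eqref{flux}, $A_0-A$ and $B_0-B$ have norm at most $C$ in $L^1(0,\infty)$. Integrating \eqref{theta} therefore gives
$$
y=y_0+\eps P+O(\eps^2Q^4),
$$
where
$$
y_0=-t\,\xi\cdot\aeff\xi,\qquad P=(i\xi)^{\otimes2}\cdot M^\eps(t)+(i\xi)^{\otimes3}\cdot N^\eps(t).
$$
In particular $|y-y_0|\le C\eps K_\eps Q^3$. The exponential has modulus at most $2$ at $y_0$ and at $y$, hence on the segment joining them. By Taylor's formula,
$$
\gamma=e^{y_0}+O(\eps K_\eps Q^3),\qquad\gamma=e^{y_0}(1+\eps P)+O(\eps^2K_\eps^2Q^6).
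$$
By Lemma \ref{l_wave} and \eqref{corest}, we have in $L^2(\T^n)$
$$
w=\gamma+\eps\gamma\,i\xi\cdot\chi+O\big(\eps^2Q^3+\eps Qe^{-\nu t/\eps^2}\big).
$$
Insert the second expansion of $\gamma$ in the first term and the first expansion in the second term. For the function
$$
f=\eps^{-1}(w-e^{y_0})-e^{y_0}(i\xi\cdot\chi+P)
$$
this yields $\|f\|\le C\eps K_\eps^2Q^6+CQe^{-\nu t/\eps^2}$, and so
\begin{equation}\label{fest}
\Big(\int_0^T\|f\|^2\,dt\Big)^{1/2}\le C\eps K_\eps^2Q^6.
\end{equation}

\emph{Step 2: superposition.} For $F\in L^2(\T^n\times D)$ define
$$
\cB F(x)=(2\pi)^{-n/2}\int_De^{i\xi\cdot x}F(x/\eps,\xi)\,d\xi.
$$
A Fourier mode $F_m(\xi)e^{2\pi im\cdot z}$ is sent to the function whose Fourier transform is $F_m$ translated by $2\pi m/\eps$. The sets $D+2\pi m/\eps$ are disjoint, so $\cB$ is an isometry into $L^2(\R^n)$. It turns $\eps^{-1}(\nabla_z+i\eps\xi)$ into $\nabla_x$, and multiplication by $a(z,s)$ into multiplication by $a(x/\eps,s)$.

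Consider an initial value $g_1\in L^2(\R^n)$ with $\hat g_1$ supported in $D$. The corresponding solutions are $u^\eps=\cB(\hat g_1w)$ and $u^0=\cB(\hat g_1e^{y_0})$. Hence $U^\eps-V^\eps=\cB(\hat g_1f)$, and by \eqref{fest}
\begin{equation}\label{low}
\|U^\eps-V^\eps\|_{L^2(\R^n\times(0,T))}\le C\eps K_\eps^2\|g_1\|_{H^6}.
\end{equation}

\emph{Step 3: high frequencies.} The function $U^\eps-V^\eps$ is linear in the initial value. Fix a real Schwartz function $\varphi$ such that $(2\pi)^{n/2}\hat\varphi$ equals $1$ near the origin and vanishes outside the unit ball. Write $g=g_1+h$ with $g_1=\delta^{-n}\varphi(\cdot/\delta)*g$. Since $g\in H^4$,
$$
\|g_1\|_{H^6}\le C_g\delta^{-2},\qquad\|h\|_{L^2}\le C_g\delta^4,\qquad\|h\|_{H^3}\le C_g\delta.
$$
By \eqref{low}, the contribution of $g_1$ is at most $C_g\delta K_\eps^2$.

Now take $h$ as the initial value. Both \eqref{ori} and \eqref{hom} contract the $L^2$ norm, so at each time
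$$
\eps^{-1}\|u^\eps-u^0\|_{L^2}\le2\eps^{-1}\|h\|_{L^2}\le C_g\delta,\qquad
\|V^\eps\|_{L^2}\le CK_\eps\|h\|_{H^3}\le C_g\delta K_\eps.
$$
It remains to bound the corrector term. By {\bf H2},
$$
|\nabla h(x)|\le\int|\varphi(x')|\,|\nabla g(x)-\nabla g(x-\delta x')|\,dx'\le C_g\delta(1+|x|)^{-n}.
$$
Convolution with a Gaussian preserves this bound up to a constant, so it holds for $\nabla u^0$ on $[0,T]$. Summing over the periodicity cells, we get
$$
\int_{\R^n}|\chi(x/\eps,s)\cdot\nabla u^0|^2\,dx\le C_g\delta^2\int_{\R^n}\frac{|\chi(x/\eps,s)|^2}{(1+|x|)^{2n}}\,dx\le C_g\delta^2\|\chi(s)\|^2\le C_g\delta^2.
$$
Thus the contribution of $h$ is at most $C_g\delta K_\eps$.
\end{proof}

\section{Main results}\label{s_main}

\begin{thm}\label{t_main}
Assume {\bf H1}--{\bf H3}. As $\eps\to0$, the function $U^\eps$ converges in law, for the strong topology of $L^2(\R^n\times(0,T))$, to
\begin{equation}\label{limit}
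U^0=(\Lambda^{1/2}W_t)\cdot\nabla^2u^0+t\,\mu\cdot\nabla^3u^0.
\end{equation}
This is the unique solution of \eqref{spde} with paths in $C([0,T];L^2(\R^n))$.
\end{thm}

\begin{proof}
By Lemma \ref{l_clt} the variables $K_\eps$ are tight. So $U^\eps-V^\eps\to0$ in probability, by Lemma \ref{l_path}.

By Birkhoff's theorem, almost surely $N^\eps(t)\to t\mu$ for all $t$. As $N^\eps$ is bounded, this convergence also holds in $L^2(0,T)$. The limit is deterministic, so the pair $(M^\eps,N^\eps)$ converges in law to $(\Lambda^{1/2}W_t,t\mu)$ in $L^2(0,T)$. The function $V^\eps$ is the image of this pair under a fixed bounded linear map into $L^2(\R^n\times(0,T))$. Hence $V^\eps$, and with it $U^\eps$, converges in law to \eqref{limit}.

The spatial derivatives of $u^0$ solve the equation in \eqref{hom}, so It\^o's product rule shows that \eqref{limit} solves \eqref{spde}. The difference of two solutions solves \eqref{hom} with zero initial value, and therefore vanishes.
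\end{proof}

\section{Diffusive case}\label{s_dif}

The same argument gives the second result of \cite{KPP15}, Theorem 4 there. Let $a(z,s)={\rm a}(z,Y_s)$, where $Y$ is a stationary diffusion in $\R^N$ with generator $q^{jl}\partial_j\partial_l+b\cdot\nabla$. In place of {\bf H3} we assume the following.
\begin{itemize}
\item[{\bf A1}] ${\rm a}$, $q$ and their first derivatives are bounded, and $b$, $\nabla b$ grow at most polynomially.
\item[{\bf A2}] ${\rm a}$ and $q$ are uniformly elliptic.
\item[{\bf A3}] $b(y)\cdot y/|y|\le-c|y|^\beta$ for large $|y|$, with some $c>0$ and $\beta>-1$.
\end{itemize}

\begin{thm}
The conclusion of Theorem \ref{t_main} holds under {\bf H1}, {\bf H2} and {\bf A1}--{\bf A3}.
\end{thm}

\begin{proof}
Condition {\bf H3} was used only to prove \eqref{proj}. We now take the $\sigma$-algebras generated by $Y$, and let constants depend on the data in {\bf A1}--{\bf A3}. By \cite[Section 2]{PV}, the transition law $P_r(y,\cdot)$ and the invariant law $\varpi$ satisfy
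$$
\int\|P_r(y,\cdot)-\varpi\|_{\rm TV}\,\varpi(dy)\le C_\kappa(1+r)^{-\kappa}\qquad\hbox{for every }\kappa>0.
$$
In particular $Y$ is ergodic. By the Markov property and this bound with $\kappa=4$, every bounded $\F_{\ge j}$-measurable $Z$ satisfies
$$
\|\E\{Z\,|\,\F_{\le0}\}-\E Z\|_{L^2(\Omega)}\le C(1+j)^{-2}\|Z\|_{L^\infty(\Omega)}.
$$
Integration by parts in \eqref{AB}, together with {\bf A1} and \eqref{corest}, shows that $|A_j(s)|\le C$. So the first term on the right of \eqref{mix} can be replaced by $C(1+j)^{-2}$, and \eqref{proj} follows.
\end{proof}

\end{document}
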